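\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{System-Size Earthquakes without Conservation: Rigorous Results for the Olami-Feder-Christensen Model on Trees and Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the Olami-Feder-Christensen model on quenched graphs of coordination $q\ge4$ in which one or two sites lack a bond. Let the coupling satisfy $1/(2q-3)\le\alpha<1/q$. On a Cayley tree with a reflecting boundary we prove that, for every initial condition, a finite fraction of all topplings belongs to avalanches that cover a finite fraction of the system. The cutoff exponent is therefore exactly $D=1$, in spite of dissipation. On the random graph we prove that no stationary state has a finite correlation length, and that two defects in a quiescent state produce avalanches whose size is a power of the system size. For every $\alpha>0$ the largest recurring avalanche grows without bound with the system.
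\end{abstract}

\maketitle

Many slowly loaded systems release their load in avalanches that have no typical size. Self-organized criticality attributes this to a dynamics that finds a critical state without tuning~\cite{btw}. The most basic requirement on such a state is that only the extent of the system should limit the avalanches.

Whether this is possible when every relaxation destroys part of the load is an old question. There are now mathematical results on self-organized criticality in models with bulk conservation~\cite{arw}. It has been argued, on the other hand, that dissipative models show only apparent scale invariance~\cite{bonachela}.

The standard test case is the earthquake model of Olami, Feder and Christensen (OFC)~\cite{ofc}. Its two best understood versions are not critical. With annealed random neighbors, any dissipation gives the avalanches a finite scale~\cite{rn}. On a homogeneous graph the dynamics becomes periodic~\cite{periodic,herz}. Large events seem to need both fixed neighbors and some slow sites, which synchronize their surroundings by the mechanism of Middleton and Tang~\cite{middleton}.

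Lise and Paczuski~\cite{lp} combined these ingredients in a random graph of $N$ sites, all but two of which have $q$ neighbors. Their simulations gave a size distribution $P_N(s)\simeq N^{-\beta}f(s/N^D)$ with $D=1$ and $\beta\simeq1.65$. Later simulations found scaling on small-world networks~\cite{caruso}, system-size events in one dimension~\cite{wd1}, and, recently, a cutoff of order $N$ on the square lattice at $10$--$40\%$ dissipation~\cite{duplat}. Such evidence is delicate, because transients are very long and the statistics depend on the numerical precision~\cite{drossel}. We know of no proof that the cutoff diverges in any of these systems.

Here we give such a proof for the random graph of Ref.~\cite{lp}. For the tree with the same local geometry we obtain the exact value of $D$. The argument compares two quantities. A site must be delayed by a definite amount before it can overtake a slow neighbor. A bounded region around a defect, however, can shed delay only at a limited rate. When the first quantity exceeds the second, the delay spreads through the system.

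The model is the following. Each site carries a force $F_i$, initially anywhere in $[0,1]$. All forces grow at unit rate, and this defines the time $t$. A site with $F_i\ge1$ topples,
\begin{equation}
F_j\to F_j+\alpha F_i\quad(j\text{ adjacent to }i),\qquad F_i\to0 .
\end{equation}
We call $\alpha F_i$ a \emph{kick}. An avalanche takes no time, its first site is its \emph{epicenter}, and its size $s$ is its number of topplings. Unstable sites topple one at a time, in any order. The usual parallel update is the step-by-step order, with adjacent sites taken in turn if they are unstable together. If the driving brings several sites to threshold at once, each waits until it is kicked or until its turn comes to start an avalanche. We assume $0<\alpha<1/q$ and write
\[
b=q-1,\qquad \kappa=q\alpha,\qquad T=1-q\alpha .
\]
Thus $T$ is both the dissipated fraction and the period of the homogeneous system.

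All sites have $q$ bonds except the \emph{defects}, which have $b$. The \emph{depth} of a site is its distance to the nearest defect. We consider two graphs.

The \emph{tree} has one defect, its root, and each site of depth less than $H$ has $b$ children. The boundary is reflecting: a leaf has $b$ bonds to itself, and receives $b$ of its own kicks just after it is reset.

The \emph{random graph} is uniform among simple graphs with $N$ sites and two defects. Put $R=\lfloor\frac15\log_bN\rfloor$. With probability $1-O(b^{2R}/N)$ the sites of depth at most $R$ induce two disjoint trees, as one sees by exposing their bonds in the pairing construction~\cite{bollobas}. We assume this property and use no other.

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $N$ or on the initial condition, and $N$ is taken large. The first three theorems assume
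\begin{equation}\label{range}
q\ge4,\qquad \frac1{2q-3}\le\alpha<\frac1q .
\end{equation}
This allows up to $20\%$ dissipation for $q=4$, including the value $\alpha=0.20$ simulated in Ref.~\cite{lp}. The limit is $33\%$ for $q=6$ and tends to $50\%$ for large $q$.

\emph{Theorem 1.} On the tree, for any initial condition, every time interval of length $W\ge C\log N$ contains at least $cW$ avalanches that each topple at least $cN$ distinct sites. These account for a finite fraction of all topplings. Averages over the interval obey, for each fixed $p\ge1$,
\begin{equation}\label{moments}
cN\le\langle s^{p+1}\rangle/\langle s^p\rangle\le CN .
\end{equation}

Equation (\ref{moments}) is the statement $D=1$, obtained without a scaling ansatz. The theorem also gives ${\rm Prob}(s\ge cN)\ge c/N$, so that $\beta\le2$ if the ansatz holds.

\emph{Theorem 2.} Fix $0<\delta<1$. On the random graph, for any initial condition, every time interval of length $C\log N$ contains an avalanche that either joins a defect to depth $\lfloor cR\rfloor$, or joins depth $\lfloor\delta R\rfloor$ to depth $R$. Here $c$ and $C$ may depend on $\delta$.

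This excludes a finite correlation length $\xi$. Suppose that, in a stationary state, the avalanches containing any given site reached distance $r$ from it at a rate at most $Ce^{-r/\xi}$. For small $\delta$ the events of Theorem 2 would then have a total rate $O(N^{-c})$. Their rate is in fact at least $c/\log N$.

For the next statement, choose independent numbers $a_i$ uniformly in $(0,T)$. Let $F_i$ equal $a_i$ plus $\alpha$ times the number of neighbors $j$ with $a_j<a_i$. We call this state \emph{quiescent}: without defects, site $i$ would topple alone at the times $nT-a_i$, and every avalanche would have size one forever.

\emph{Theorem 3.} On the random graph, started from the quiescent state, an avalanche of size at least $N^c$ occurs before time $C\log N$ with probability tending to one.

Reference~\cite{lp} also asked whether the cutoff stops growing with $N$ below some $\alpha_c>0$. The last statement does not require (\ref{range}).

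\emph{Theorem 4.} Let $q\ge3$, $0<\alpha<1/q$ and $r\le R$. On the random graph, for any initial condition, avalanches that join a defect to depth $r$ occur at a long-time rate of at least $\alpha^r$.

We begin the proofs with the balance of force. The \emph{excess} of a toppling is $\epsilon=F-1\ge0$. In an interval of length $W$, let site $i$ topple $n_i$ times with total excess $E_i$, and define its \emph{delay} as $Y_i=W-Tn_i$. The released forces $u_i=n_i+E_i$ satisfy
\[
(1-\alpha A)u=W\mathbf 1+F^{\rm initial}-F^{\rm final}\le(W+1)\mathbf 1,
\]
where $A$ is the adjacency matrix. The inverse $G=\sum_n(\alpha A)^n$ has nonnegative entries. If $\chi$ is the indicator of the defects, then $(1-\alpha A)\mathbf 1=T\mathbf 1+\alpha\chi$, so $TG\mathbf 1=\mathbf 1-\alpha G\chi$. At a site of depth $d$ we have $(G\chi)_i\ge\alpha^d$, and hence
\begin{equation}\label{balance}
n_i+E_i\le\frac{W+1}{T},\qquad Y_i\ge TE_i+\alpha^{d+1}W-1 .
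\end{equation}
Taking $W=0$ shows that $s\le N/T$ and $\epsilon\le1/T$.

By time $1$ every site has toppled. From then on, the \emph{age} of a site is the time since its last toppling. Of two sites, the \emph{older} is the one whose last toppling was executed first. The \emph{lateness} $\ell$ is the age minus $T$, and a site, or its toppling, is \emph{late} if $\ell>0$. Clearly
\begin{equation}\label{latetime}
Y_i\le T+(\text{time for which $i$ is late}).
\end{equation}
A toppling \emph{uses} the $K$ kicks that its site received since it last toppled. If these came from topplings with excesses $\epsilon'$, then
\begin{equation}\label{excess}
\epsilon=\ell+\alpha(K-q)+\alpha\sum\epsilon' .
\end{equation}

Between avalanches the late sites have a simple structure. A site has received at least $\alpha$ from each younger neighbor. The oldest site therefore has age at most $1-b\alpha=T+\alpha$, so $\ell\le\alpha$ everywhere. Moreover, a late site that is not a defect has an older neighbor, since otherwise its force would exceed $T+q\alpha=1$.

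List the late sites from the oldest to the youngest. On the random graph, stop at the first one of depth $r$, where $r\le R$. By induction, each listed site other than a defect comes after its parent and has no other older neighbor, while a listed defect has none. Indeed, an older neighbor is already in the list, and it cannot be a child, because a child comes after its parent. The listed sites thus form subtrees rooted at the defects. Each has received at least $b$ kicks, so
\begin{equation}\label{armed}
F>T+b\alpha=1-\alpha .
\end{equation}
One more kick is enough to topple it. The next avalanche that touches such a subtree therefore topples all of it, and this happens within a time $\alpha$.

Theorem 4 follows. By (\ref{balance}) and (\ref{latetime}), a site of depth $r$ is late for a long-time fraction of at least $\alpha^{r+1}$. Each such instant precedes, by at most $\alpha$, an avalanche that joins a defect to depth $r$.

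For the other theorems we need the order of the topplings. We say that a toppling of $j$ \emph{passes} a neighbor $i$ if $i$ has not toppled since the previous toppling of $j$. We call an interval \emph{regular} if two conditions hold during it and during the preceding two units of time. First, every toppling that is not late has $K\ge q$. Second, on the random graph, all late sites have depth less than $R$. A regular interval has the following properties.

(a) A toppling that is not late passes no site and uses exactly one kick per bond, and a defect topples only when late. Otherwise, since $K\ge q$, some neighbor would have kicked the site twice. The second of these two topplings is itself a pass. It is not late, because its waiting time lies inside that of the site. Repeating the argument would give infinitely many topplings within a time $T$, contrary to (\ref{balance}).

(b) A late site topples only in an avalanche whose epicenter is in the same late subtree. Indeed, a kick to a late site from a toppling that is not late would be a pass. We call such an event a \emph{defect avalanche}. By (\ref{armed}) it topples the whole subtree. Each site of the subtree other than the epicenter is triggered by a single kick, from its neighbor in the direction of the epicenter.

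(c) The only passes occur in defect avalanches, where each site on the path from the epicenter to the defect passes its parent. The parent then topples as well. Between avalanches a late site therefore holds exactly $b$ kicks, one from each child or self-bond. Hence $K=q$ in (\ref{excess}), except at the epicenter of a defect avalanche, where $K=q-1$ and $\epsilon=0$.

Regularity is automatic in the absence of loops. Suppose that the sites toppled in an avalanche induce a tree, self-bonds aside, and put $F_*=1/(1-\alpha)$. We claim that every toppling has $F\le F_*$, and that a site topples again only after one kick along each of $q$ bonds. (For a chain, the bound $F_*$ and the fact that a pass triggers the neighbor were noted in Ref.~\cite{wd1}.) Proceed by induction over the topplings. Before its first toppling a site is kicked only by its neighbor toward the epicenter, and only once, so $F\le1+\alpha F_*=F_*$. Between two topplings it is kicked at most once per bond. It needs all $q$ kicks because $b\alpha F_*<1$, and then $F\le\kappa F_*$. This proves the claim. Since
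\begin{equation}\label{short}
T+b\alpha F_*<1,
\end{equation}
a site that is not late, and is kicked only in such avalanches, needs $K\ge q$. On the tree every interval after time $4$ is thus regular.

We now come to the central estimate. Consider one defect and its tree, and let $\Lambda_h$ be the time for which a site of depth $h$ is late, averaged over the $b^h$ such sites. We shall show that under (\ref{range}), in any regular interval of length $W$,
\begin{equation}\label{key}
\Lambda_h+h\ge cW
\end{equation}
for all $h\ge C$ up to $H$ or $R$. The proof takes place at a large even depth $d$, to be fixed in terms of $q$ and $\alpha$ only. We take $h>d+3$ and write $\Delta=\Lambda_h+h$. Constants in $O(\Delta)$ may depend on $d$.

We first bound the available delay. If a child passes its parent $\varphi$ times, it topples at most $\varphi+1$ more times than the parent, so $Y_{\rm parent}\le Y_{\rm child}+T(\varphi+1)$. Add these inequalities along a uniformly random descending path that ends at depth $h$, and use (\ref{latetime}) there. A given bond $j$ levels below the starting site lies on this path with probability $b^{-j}$.

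Assign to each defect avalanche the integer $k$ for which its epicenter has depth $d+k$. By (c) it makes one pass per level down to that depth. Put $S_k=\sum_{j=1}^kb^{-j}$, with $S_k=0$ for $k\le0$, and let $Y^{(e)}$ and $E^{(e)}$ denote sums over the sites of depth $e$. Using also (\ref{balance}), we obtain for $0\le j\le3$
\begin{equation}\label{budget}
\max\Big\{\frac{Y^{(d+j)}}{T},\,E^{(d+j)}\Big\}\le\sum S_{k-j}+O(\Delta).
\end{equation}
The sum runs over the defect avalanches with $k\ge1$.

We next bound the delay that these avalanches require. Fix a site $x_0$ of depth $d$. Let $\mathcal A'$ and $\mathcal A$, at times $t'$ and $t$, be consecutive among the defect avalanches whose epicenter lies strictly below $x_0$. Let $x_0,x_1,\dots,x_k$ be the path to the epicenter of $\mathcal A$, and let $\ell_*$ be the lateness of this epicenter.

Mark the late toppling of $x_0$ in $\mathcal A'$. For $m=1,2$, with $m\le k$, mark the first toppling of $x_m$ after the marked toppling of $x_{m-1}$. The \emph{episode} of $x_m$ consists of its topplings after the marked one, up to and including its late toppling in $\mathcal A$. By (c), $x_{m-1}$ and $x_m$ topple alternately until $\mathcal A$, and just before $\mathcal A$ the parent is the older. All these episodes therefore contain the same number $n$ of topplings. Put $Z=t-t'-nT$. By (\ref{balance}), $Z\ge-1$.

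Let $Q_m$ be the excess of the last toppling in the episode of $x_m$, except that $Q_k=\alpha$. Let $P_m$ be the total excess of the earlier topplings in the episode. Let $J_m$ be the sum of $\epsilon'$ over the kicks from children that the episode uses. The latenesses in the episode of $x_m$ add up to at most $Z$, because it starts no earlier than $t'$. Summing (\ref{excess}) over the episode gives
\begin{equation}\label{episode}
Z\ge P_m+Q_m-\alpha P_{m-1}-\alpha J_m\qquad(m\ge1).
\end{equation}
In $\mathcal A$ each site of the path above the epicenter has lateness at least $\ell_*$ and is triggered by its child on the path. With $g_j=(1-\alpha^j)/(1-\alpha)$, Eq.~(\ref{excess}) gives
\begin{equation}\label{last}
Q_m\ge\ell_*\,g_{k-m},\qquad Q_k\ge\ell_* .
\end{equation}

The lateness $\ell_*$ can be small only if the epicenter has stored excess from earlier events. We claim that this excess is controlled by that of the path. Precisely, for $m=1,2$ with $m\le k$,
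\begin{equation}\label{cost}
\ell_*+b\alpha P_m\ge(1-\zeta_d)\,\alpha ,
\end{equation}
where $\zeta_d$ depends only on $d,q,\alpha$ and tends to zero as $d\to\infty$.

To prove this, let $z$ be the ancestor of $x_0$ at depth $d/2$. After an avalanche in which $z$ passes its parent, each bond between the defect and $z$ has been passed. Before $z$ is late again, the parent on each of these bonds must again be the older site. Since parents never pass children, each child must topple at least once more than its parent, counting from their late topplings in that avalanche. Thus $z$ must topple at least $d/2$ times. By (\ref{balance}), neither $z$ nor any of its descendants is late for a time $Td/2-1$.

Let $t_0\ge t'$ be the time of the last such avalanche before $\mathcal A$. Since $\mathcal A'$ is one of them, the marked topplings occur by time $t'+2T\le t_0+2T$. Let $M$ be the running total of the excesses of $x_m$ after time $t_0+2T$, so that $M\le P_m$ before $\mathcal A$. We show by induction that every toppling of $x_m$ or of a descendant, at a time $\tau$ and before $\mathcal A$, satisfies
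\begin{gather*}
\epsilon\le\mu\equiv B(\tau)+\frac{M}{1-\alpha^{d/2}},\\
B(\tau)=\frac1T\max\big\{\kappa^{(\tau-t_0)/T-2},\ \kappa^{d/2-2-2/T}\big\}.
\end{gather*}
For $\tau\le t_0+2T$ this follows from $\epsilon\le1/T$. For later topplings of $x_m$ itself it follows from $\epsilon\le M$. A toppling of a descendant that is not late uses $q$ kicks emitted within the last time $T$. It obeys the bound by (\ref{excess}), because $\kappa B(\tau-T)\le B(\tau)$.

A late toppling of a descendant occurs no earlier than $t_0+Td/2-1$. The kicks that it holds are less than one time unit old, so they were emitted when $B$ had already reached its minimum $B_\infty$. They are bounded by the value $\mu_0$ of $\mu$ before the current avalanche. In this avalanche $z$ does not pass its parent. The avalanche therefore descends from $z$ to $x_m$, through at least $d/2$ sites that are at least as late as $x_m$. If $x_m$ has lateness $\ell$, its excess is at least $\ell g_{d/2}$, and so $\ell\le(1-\alpha)(\mu-\mu_0)$. The descendant is no later than $x_m$ and is triggered by its parent. Hence
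\[
\epsilon\le(1-\alpha)(\mu-\mu_0)+\alpha\mu+b\alpha\mu_0=\mu-T\mu_0\le\mu ,
\]
which completes the induction. Finally, Eq.~(\ref{excess}) at the epicenter of $\mathcal A$ gives
\[
\alpha\le\ell_*+b\alpha\big[B_\infty+P_m/(1-\alpha^{d/2})\big].
\]
Since $B_\infty\to0$ as $d\to\infty$, this proves (\ref{cost}).

We can now compare the required delay with the available one. From (\ref{episode}) with $m=1$, together with (\ref{last}) and (\ref{cost}),
\begin{align}
Z+\alpha(P_0+Q_0+J_1)&\ge P_1+Q_1+\alpha Q_0\nonumber\\
&\ge(1-\zeta_d)\Gamma_k .\label{one}
\end{align}
Here $\Gamma_k=\min\{1/b,\alpha\gamma_k\}$, with $\gamma_1=1+\alpha$ and $\gamma_k=g_{k-1}+\alpha g_k$ for $k\ge2$. A second inequality is needed only for the lower endpoint of (\ref{range}). For $k\ge2$, add $\alpha$ times the first line of (\ref{one}) to (\ref{episode}) with $m=2$. This gives
\begin{align}
&(1+\alpha)Z+\alpha^2(P_0+Q_0+J_1)+\alpha J_2\nonumber\\
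&\quad\ge P_2+Q_2+\alpha Q_1+\alpha^2Q_0\ge(1-\zeta_d)\Gamma'_k ,\label{two}
\end{align}
with $\Gamma'_k=\min\{1/b,\ \alpha(g_{k-2}+\alpha g_{k-1}+\alpha^2g_k)\}$. For $k=1$ we set $J_2=0$ and $\Gamma'_1=-2$. The inequality between the outer members of (\ref{two}) then holds for large $d$, because $Z\ge-1$.

Sum (\ref{one}) and (\ref{two}) over all sites $x_0$ of depth $d$ and all pairs $\mathcal A',\mathcal A$. Every defect avalanche with $k\ge1$ appears once as $\mathcal A$, with at most $b^d$ exceptions. For a given $x_0$ the values of $Z$ add up to at most $Y_{x_0}+2$, by (\ref{balance}) applied to the two ends of the interval. Different episodes of a site are disjoint. The sums of $P_0+Q_0$, $J_1$ and $J_2$ are therefore at most $E^{(d)}$, $E^{(d+2)}$ and $E^{(d+3)}$. By (\ref{budget}),
\begin{align}
\sum\big[(1-\zeta_d)\Gamma_k-U_k\big]&\le O(\Delta),\label{sumone}\\
\sum\big[(1-\zeta_d)\Gamma'_k-U'\big]&\le O(\Delta),\label{sumtwo}
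\end{align}
where
\begin{align*}
U_k&=(1-b\alpha)S_k+\alpha S_{k-2}<U_\infty=\frac1{b-1}-\alpha,\\
U'&=\frac{(1+\alpha)T+2\alpha^2+\alpha}{b-1}=U_\infty-\alpha^2 .
\end{align*}

Condition (\ref{range}) says that $b\ge3$ and $\alpha\ge1/(2b-1)$. It implies $\Gamma_k>U_k$ for every $k\ge1$, as we now check. First, $U_\infty<1/b$ because $2b-1<b(b-1)$. Next, $\alpha\gamma_1>1/b-\alpha=U_1$ because $2\alpha>1/b$. In the limit of large $k$,
\[
\alpha\gamma_\infty-U_\infty=\frac{2\alpha}{1-\alpha}-\frac1{b-1}\ge0 ,
\]
and this is the origin of the threshold in (\ref{range}). Lastly, for $k\ge2$ the inequality $b\alpha<1-\alpha$ gives
\begin{align*}
\alpha(\gamma_\infty-\gamma_k)&=\alpha^k\,\frac{1+\alpha^2}{1-\alpha}<b^{-k}\,b\alpha(1+\alpha^2)\\
&<b^{-k}\Big(b\alpha+\frac1{b-1}\Big)=U_\infty-U_k .
\end{align*}

The sequence $\Gamma'_k-U'$ is bounded, and its limit is at least $\alpha^2$. For a small enough $\eta>0$ we therefore have
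\[
\sigma=\inf_{k\ge1}\big[\Gamma_k-U_k+\eta(\Gamma'_k-U')\big]>0 .
\]
Add $\eta$ times (\ref{sumtwo}) to (\ref{sumone}), and fix $d$ so large that each summand is at least $\sigma/2$. The number of defect avalanches with $k\ge1$ is then $O(\Delta)$. By (\ref{budget}), $Y^{(d)}\le O(\Delta)$. But (\ref{balance}) gives $Y^{(d)}\ge b^d(\alpha^{d+1}W-1)$. Hence $W\le O(\Delta)$, which is (\ref{key}).

Theorem 1 is now a matter of counting. If $W\ge Ch$, then (\ref{key}) gives $\Lambda_h\ge cW$. A period of lateness lasts at most $\alpha$ and ends in a defect avalanche. The defect avalanches thus contain at least $b^h(\Lambda_h/\alpha-1)$ late topplings at depth $h$. By (a) there are at most $W/T+1$ of these avalanches, and each contains at most $b^h$ such topplings. Consequently
\begin{equation}\label{count}
\text{at least $cW$ avalanches topple at least $cb^h$ sites.}
\end{equation}
On the tree we take $h=H$, for which $b^H>N/2$. By (\ref{balance}) there are at most $N(W+1)/T$ topplings in all, and $s\le N/T$. The sum of $s^p$ over the interval therefore lies between $cWN^p$ and $CWN^p$ for each $p\ge1$. This proves Theorem 1.

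On the random graph, regularity can fail in avalanches that contain loops. To prove Theorem 2 we show that such failures die out. Put $\rho=\lfloor\delta R\rfloor$, $\theta=\sqrt\kappa$ and $r=\lfloor cR\rfloor$, with $c<\delta$ so small that $b^r\theta^{\rho-r}$ decays as a power of $N$. Suppose that an interval of length $W=C\log N$ contains neither kind of avalanche, and discard a few time units at each end. By (\ref{armed}), all late sites then have depth less than $r$. Every avalanche containing a site of depth at most $\rho$ stays inside one of the two trees. By (\ref{short}), a toppling that is not late can have $K<q$ only at depth $\rho$ or more.

Give a site of depth $e$ the weight $w=\theta^{\max(\rho-e,0)}$. Let $X(t)$ be the sum of $w\epsilon$ over all topplings from time $t$ to the end of the interval. Let $\mathcal N$ be the set of those that are not late and whose site previously toppled at time $t$ or later.

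For any toppling, $K-q$ is at most the number of repeated kicks that it uses, minus the number of neighbors that it passes. Each repeated kick used in $\mathcal N$ is a pass made by another member of $\mathcal N$, as in (a). Thus $\sum_{\mathcal N}(K-q)\le0$. All negative terms have weight one, so also $\sum_{\mathcal N}w(K-q)\le0$.

Now sum (\ref{excess}) over $\mathcal N$ with these weights. Neighboring weights differ by at most a factor $\theta$, so $\sum_{\mathcal N}w\epsilon\le(\kappa/\theta)X(t)=\theta X(t)$. Every toppling from time $t+T$ on is either in $\mathcal N$ or late, and the late ones are bounded by (\ref{balance}). Therefore
\[
X(t+T)\le\theta X(t)+b^r\theta^{\rho-r}(W+1)/T .
\]
Initially $X\le N(W+1)/T$. For large $C$ it follows that $X<\theta$ after the first third of the interval. By (\ref{excess}), a toppling with $\ell\le0$ and $K<q$ needs $\sum\epsilon'\ge1$, from sites of weight at least $\theta$. This is no longer possible, so the second half of the interval is regular. Since $\Lambda_r=0$, Eq.~(\ref{key}) gives $r\ge cW$, which is false for large $C$. This proves Theorem 2.

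For Theorem 3 we bound the speed at which the defects disturb the quiescent state. Call the topplings at times $nT-a_i$, with zero excess, the \emph{schedule}, and use it to define ages and kicks at negative times. A site other than a defect follows its schedule as long as its neighbors do. Until a site of depth $R$ deviates, deviations therefore spread from parent to child. An avalanche contains at most one scheduled toppling, because the $a_i$ are distinct. Up to that moment all avalanches thus induce trees, property (a) holds, and no site of depth $R$ or more is late.

Let $t_j$ be the time of the first scheduled toppling that $j$ has not completed when it first deviates. The deviation occurs between $t_j-T$ and $t_j$. We claim that $t_j$ does not decrease from parent to child. This is clear if $j$ deviates at time $t_j$. Otherwise $j$ topples ahead of schedule. By (a), each child has then completed a scheduled toppling after $t_j-T$, so its next one is later than $t_j$.

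Along a descending path, the increments of $t_j$ are thus at least the differences $a_{\rm parent}-a_{\rm child}$ modulo $T$. These are independent and uniform in $(0,T)$. The probability that they add up to at most $\nu T$ on one of the $2b^R$ paths to depth $R$ is at most $2b^R\nu^R/R!$. For $\nu=R/(3b)$ this is at most $2(e/3)^R$. With probability tending to one, the interval from time $4$ to time $(\nu-1)T$ is therefore regular. Applying (\ref{count}), with $h$ a small multiple of $R$, gives an avalanche of size at least $N^c$. This proves Theorem 3.

The results have definite limits. We have not shown that $P_N(s)$ is a power law, nor derived the value $\beta\simeq1.65$. The stationary value $D=1$ is proved for the tree. On the random graph, the stationary statement concerns the linear extent of avalanches, and the bound $N^c$ on their size concerns the evolution from the quiescent state. The runs of Ref.~\cite{lp} at $\alpha=0.10$ and $0.15$ lie outside (\ref{range}). There only Theorem 4 applies, and it rules out a bounded avalanche size but not an exponential tail. We do not claim that the threshold in (\ref{range}) is sharp.

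To summarize, one missing bond is enough to force avalanches of the size of the system in the dissipative OFC model on a tree. They appear after a time of order $\log N$, for every initial condition, and they recur at a rate that does not decrease with $N$. The same estimate shows that the quenched random graph has no finite correlation length over a finite range of dissipation. The contrast with the annealed model, which Lise and Paczuski observed numerically, is therefore not an effect of limited size, running time or precision.

\end{document}
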